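\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An elementary proof of a Manin--Peyre formula]{An elementary proof of the Manin--Peyre formula for a biprojective threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic formula of Blomer, Br\"udern and Salberger for the rational points on a threefold in $\mathbb P^2\times\mathbb P^2$ is proved, with a smaller error term, by counting integers in arithmetic progressions.
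\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Let $V\subset\mathbb P^2\times\mathbb P^2$ be the threefold with equation
\begin{equation}\label{eq}
x_1y_2y_3+x_2y_1y_3+x_3y_1y_2=0,
\end{equation}
and let $V^\circ$ be the open subset on which none of the six coordinates vanishes. A rational point of $V$ is represented by a pair of primitive vectors $\bx,\by\in\ZZ^3$, and its anticanonical height is
$$H(\bx,\by)=\max_{1\le i,j\le 3}|x_i|^2|y_j|.$$
We write $N(B)$ for the number of points of $V^\circ(\mathbb Q)$ of height at most $B$.

\begin{thm}\label{main}
Let
\begin{equation}\label{C}
C=\prod_p\Big(1-\frac1p\Big)^5\Big(1+\frac5p+\frac5{p^2}+\frac1{p^3}\Big).
\end{equation}
Then, for $B\ge2$,
$$N(B)=\frac{\pi^2-3+24\log2}{144}\,CB(\log B)^4+O\big(B(\log B)^{7/2}\big).$$
\end{thm}

The order of magnitude of $N(B)$ was found by Blomer and Br\"udern \cite{BB}. The asymptotic formula is due to Blomer, Br\"udern and Salberger \cite[Theorem 1.1]{BBS}, who obtained it with $4-\frac1{480}$ in place of the exponent $\frac72$. They also showed that the main term is the one predicted by Manin \cite{FMT} and Peyre \cite{Pe}. That comparison is independent of the counting, and is not repeated here. Bettin and Destagnol \cite{BD} later found the lower order terms and saved a power of $B$, so their result is sharper than Theorem \ref{main}. What is new in the present paper is the proof.

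Both earlier proofs are long. The one in \cite{BBS} uses Weil's bound for Kloosterman sums to count solutions of a bilinear equation in boxes, and the geometry of numbers to control the cusps. The main term is then extracted from an elevenfold Mellin integral, and its evaluation calls for dilogarithm identities. The proof in \cite{BD} combines multiple contour integration with Bettin's meromorphic continuation of a Dirichlet series in six variables \cite{Be}, which rests on Voronoi summation. A general method for problems of this kind, based on the circle method and complex analysis, has been developed by Blomer, Br\"udern, Derenthal and Gagliardi \cite{BBDG}.

None of these tools is needed below. Beyond calculus and the Chinese remainder theorem, we use only Chebyshev's estimate, in the form $\prod_{p\le w}p\le4^w$ for $w\ge1$.

\subsection{The methods}
The monomial substitution of \cite{BB} transforms \eqref{eq} into the equation
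\begin{equation}\label{torsor}
a_1d_1+a_2d_2=a_3d_3
\end{equation}
in natural numbers. Three further variables $z_1,z_2,z_3$ occur only in the height and in the coprimality conditions. We normalize the substitution differently from \cite{BB,BBS}, by asking that the three products in \eqref{torsor} be coprime. As a result, no singular series appears.

We treat \eqref{torsor} in the way Ingham \cite{In} treated the divisor sum $\sum\tau(n)\tau(n+h)$. Suppose that $h=a_1d_1$ is the smallest of the three products. We fix $a_1$ and $d_1$, together with the smaller factors $e_2$ and $e_3$ of the other two products. The two remaining factors then run through a single arithmetic progression, of effective length $h/(e_2e_3)$. For each term of this progression, the number of $\bz$ is approximated by a volume, and this volume is an elementary function.

The approximation fails when $e_2$ or $e_3$ is not appreciably smaller than $\sqrt h$, or when the range for some $z_i$ is short. The main observation is that nothing better than a trivial upper bound is required in these cases. Each choice of $(a_1,d_1,e_2,e_3)$ accounts for $O(B/(a_1d_1e_2e_3))$ points. On a logarithmic scale, the choices that matter fill a four-dimensional polytope whose diameter has order $\log B$, and the troublesome ones lie close to its boundary.

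The coprimality conditions are imposed exactly at the small primes, while the large primes are handled by the same trivial bound. This is the simple asymptotic sieve of Hooley \cite{Ho}. The connection between bilinear equations and divisor sums is also well known; see Browning \cite{Br} and the introduction to \cite{BBDG}.

\medskip

\emph{Notation.} Throughout, $B$ is large, $L=\log B$, and implied constants are absolute. The letter $p$ denotes a prime, and $(a;b)$ is the greatest common divisor of $a$ and $b$. An integral vector is primitive if its coordinates have no common prime factor. We write $|\bx|=\max_i|x_i|$. When $i,j,k$ occur together, it is understood that $\{i,j,k\}=\{1,2,3\}$. With any triples $\ba,\bd,\bz$ we associate the triples $\bn,\bx,\by$ given by
\begin{equation}\label{sub}
n_i=a_id_i,\qquad x_i=a_iz_i,\qquad y_i=d_jd_kz_i.
\end{equation}

\section{Auxiliary tools}

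\subsection{Sums and integrals}
We call a Borel subset of $\RR^r$ \emph{simple} if every line parallel to a coordinate axis meets it in an interval, possibly empty. Over such a set, sums can be replaced by integrals one variable at a time, as in Davenport \cite{Da}.

\begin{lem}\label{sums}
Let $q\in\NN$.

{\rm(a)} Let $\cR\subset(0,Z_1]\times(0,Z_2]\times(0,Z_3]$ be simple. Then the number of $\bz\in\cR\cap\NN^3$ in a given residue class modulo $q$ is
$$q^{-3}\vol\cR+O(Z_1Z_2+Z_1Z_3+Z_2Z_3).$$

{\rm(b)} Let $\cU\subset[1,B]^4$ be simple. Let $f:\ZZ^4\to[0,1]$ have period $q$ in each variable, and let $\bar f$ be its mean value. Then
$$\sum_{\bu\in\cU\cap\NN^4}\frac{f(\bu)}{u_1u_2u_3u_4}=\bar f\int_{\cU}\frac{\mathrm d\bu}{u_1u_2u_3u_4}+O(L^3\log 2q).$$
\end{lem}

\begin{proof}
(a) An interval of length $Y$ contains $Y/q+O(1)$ members of a residue class modulo $q$. Apply this to $z_1,z_2,z_3$ in turn. The error made in the step for $z_i$ is summed or integrated over $0<z_j\le Z_j$, $0<z_k\le Z_k$, and so contributes $O(Z_jZ_k)$.

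(b) Let $g:\ZZ\to[0,1]$ have period $q$ and mean value $\bar g$, and let $I\subset[1,B]$ be an interval. In the sum $\sum_{n\in I}(g(n)-\bar g)/n$, the terms with $n\le q$ contribute $O(\log2q)$. The other terms contribute $O(1)$ by partial summation, because the sum of $g-\bar g$ over any interval is $O(q)$. Hence
$$\sum_{n\in I}\frac{g(n)}n=\bar g\int_I\frac{\mathrm ds}s+O(\log2q).$$
Apply this to $u_1,\dots,u_4$ in turn. At each step the other three variables carry a total weight $O(L^3)$.
\end{proof}

\subsection{The Euler product}
For squarefree $q$, let $\Omega_q$ be the set of all $(\ba,\bd,\bz)\in(\ZZ/q\ZZ)^9$ with $n_1+n_2=n_3$ for which each of the vectors $\bn,\bx,\by$ is non-zero modulo every prime factor of $q$.

\begin{lem}\label{euler}
One has
$$\frac{\#\Omega_q}{q^8}=\prod_{p\mid q}\Big(1-\frac1p\Big)^5\Big(1+\frac5p+\frac5{p^2}+\frac1{p^3}\Big).$$
\end{lem}

\begin{proof}
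By the Chinese remainder theorem we may take $q=p$. A non-zero vector $\bn$ with $n_1+n_2=n_3$ has at most one vanishing coordinate.

There are $(p-1)(p-2)$ such vectors with no vanishing coordinate. Each arises from $(p-1)^3$ pairs $(\ba,\bd)$, and the only condition on $\bz$ is $\bz\ne\mathbf 0$.

There are $3(p-1)$ such vectors with one vanishing coordinate, say $n_i$. Each allows $(p-1)^2$ choices of $(a_j,d_j,a_k,d_k)$. For $(a_i,d_i,\bz)$ we have the following possibilities:
$$\begin{array}{lll}
\text{case}&\text{condition on }\bz&\text{number of choices}\\[2pt]
d_i=0\ne a_i\quad&z_i\ne0&(p-1)^2p^2\\
a_i=0\ne d_i&(z_j,z_k)\ne(0,0)\quad&(p-1)^2p(p+1)\\
a_i=d_i=0&\text{both of these}&(p-1)^2(p+1).
\end{array}$$
Therefore
\begin{align*}
\#\Omega_p&=(p-1)^4(p-2)(p^3-1)+3(p-1)^5(2p^2+2p+1)\\
&=(p-1)^5(p^3+5p^2+5p+1).\qedhere
\end{align*}
\end{proof}

\subsection{Two volumes}
For $t\ge1$ let
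$$v(t)=\vol\big\{\boldsymbol\eta\in(0,\infty)^3:\ \max(\eta_1,\,t\eta_2,\,(t+1)\eta_3)^2\,|\boldsymbol\eta|\le1\big\}.$$
This set shrinks as $t$ grows, and it lies in a box with sides $1$, $t^{-2/3}$, $t^{-2/3}$. Thus $v$ is decreasing, and $v(t)\le t^{-4/3}$.

\begin{lem}\label{arch}
The integral $J=\int_1^\infty v(t)\dd t$ equals $(\pi^2-3+24\log2)/18$.
\end{lem}

\begin{proof}
Put $(r_1,r_2,r_3)=(1,t,t+1)$. On the part of the set where $\eta_i$ is the largest coordinate, write $\eta_i=s^{-2/3}$. This part is described by
$$s\ge r_i,\qquad\eta_j\le\eta_i\min(1,s/r_j),\qquad\eta_k\le\eta_i\min(1,s/r_k).$$
Since $\eta_i^2\,|\mathrm d\eta_i|=\frac23s^{-3}\dd s$, it follows that
\begin{align*}
\frac32v(t)&=\sum_{i=1}^3\int_{r_i}^\infty\min\Big(1,\frac s{r_j}\Big)\min\Big(1,\frac s{r_k}\Big)\frac{\mathrm ds}{s^3}\\
&=\frac1{t(t+1)}\int_1^t\frac{\mathrm ds}s+\frac2{t+1}\int_t^{t+1}\frac{\mathrm ds}{s^2}+3\int_{t+1}^\infty\frac{\mathrm ds}{s^3}\\
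&=\frac{2+\log t}{t(t+1)}-\frac1{2(t+1)^2}.
\end{align*}
Moreover,
$$\int_1^\infty\frac{\log t}{t(t+1)}\dd t=\int_0^1\frac{\log(1/s)}{1+s}\dd s=\sum_{m=1}^\infty\frac{(-1)^{m-1}}{m^2}=\frac{\pi^2}{12}.$$
Hence $\frac32J=2\log2+\frac1{12}\pi^2-\frac14$.
\end{proof}

Let $\cP$ be the polytope of all $(\xi_0,\xi_1,\xi_2,\xi_3)\in\RR^4$ with
\begin{equation}\label{P}
0\le\xi_i\le\xi_0,\qquad2(\xi_0-\xi_i)+\xi_j+\xi_k\le1\qquad(1\le i\le3).
\end{equation}
Its volume is found by the device used for Peyre's $\alpha$-invariant in \cite[Section 7]{BBS}.

\begin{lem}\label{poly}
One has $\vol\cP=1/192$.
\end{lem}

\begin{proof}
By symmetry, the part of $\cP$ with $\xi_1\le\xi_2\le\xi_3$ has one sixth of the volume. In the coordinates $s_1=\xi_1$, $s_2=\xi_2-\xi_1$, $s_3=\xi_3-\xi_2$, $s_4=\xi_0-\xi_3$, it is the simplex in $[0,\infty)^4$ given by $2s_1+4s_2+3s_3+2s_4\le1$. Hence $\vol\cP=6/(4!\cdot2\cdot4\cdot3\cdot2)$.
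\end{proof}

\section{The reduction to a divisor problem}

\subsection{A parametrization}
Let $\cA$ be the set of all $(\ba,\bd,\bz)\in\NN^9$ that satisfy, in the notation \eqref{sub},
$$n_1+n_2=n_3,\qquad n_1\le n_2,\qquad|\bx|^2|\by|\le B.$$
The last condition implies that
\begin{equation}\label{box}
a_i^2d_jd_kz_i^3\le B\qquad(1\le i\le3).
\end{equation}
In particular, none of the nine coordinates exceeds $B$. We call $(\ba,\bd,\bz)$ \emph{reduced} if $\bn$, $\bx$ and $\by$ are all primitive.

\begin{lem}\label{param}
Let $M$ be the number of reduced elements of $\cA$. Then
$$N(B)=24M+O(B).$$
\end{lem}

\begin{proof}
Each point of $V^\circ(\mathbb Q)$ has four primitive representatives $(\bx,\by)$. The fractions $x_i/y_i$ are non-zero and have sum $0$, so exactly one of them differs in sign from the other two. There are three choices for its index. Once this index and all $|x_i|,|y_i|$ are given, there are sixteen choices for the signs. Hence $N(B)$ is $3\cdot16/4=12$ times the number of pairs of primitive vectors $\bx,\by\in\NN^3$ with $|\bx|^2|\by|\le B$ and
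\begin{equation}\label{pos}
\frac{x_1}{y_1}+\frac{x_2}{y_2}=\frac{x_3}{y_3}.
\end{equation}

We claim that \eqref{sub} maps the reduced $(\ba,\bd,\bz)\in\NN^9$ with $n_1+n_2=n_3$ bijectively to the pairs of primitive vectors $\bx,\by\in\NN^3$ satisfying \eqref{pos}. With $D=d_1d_2d_3$, the relations \eqref{sub} give
\begin{equation}\label{nD}
n_iy_i=Dx_i\qquad(1\le i\le3),
\end{equation}
so the image does satisfy \eqref{pos}.

Conversely, let $\bx,\by$ be given. There are a unique primitive $\bn\in\NN^3$ and a unique rational $D>0$ for which \eqref{nD} holds. By \eqref{pos} we have $n_1+n_2=n_3$, so the $n_i$ are coprime in pairs. Since $\bx$ is primitive, $D$ is an integer. It divides $n_1n_2n_3y_i$ for each $i$, and since $\by$ is primitive, it divides $n_1n_2n_3$. Thus there is exactly one factorization $D=d_1d_2d_3$ with $d_i\mid n_i$. With $a_i=n_i/d_i$, the equation \eqref{nD} becomes $a_iy_i=d_jd_kx_i$. As $(a_i;d_jd_k)=1$, there is a unique $z_i\in\NN$ with $x_i=a_iz_i$ and $y_i=d_jd_kz_i$. This proves the claim.

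Finally, interchanging the indices $1$ and $2$ exchanges the cases $n_1<n_2$ and $n_1>n_2$. If $n_1=n_2$, then $\bn=(1,1,2)$, and by \eqref{box} this case contributes $O(B)$.
\end{proof}

\subsection{Short and long variables}
For $i=2,3$ we write
$$(e_i,m_i)=(d_i,a_i)\ \text{ if }d_i\le a_i,\qquad(e_i,m_i)=(a_i,d_i)\ \text{ if }a_i<d_i.$$
This divides $\cA$ into four \emph{types}. We fix one type until the last step of the proof, so that $e_i,m_i$ are now fixed names for the two coordinates $a_i,d_i$. Put
$$\bu=(a_1,d_1,e_2,e_3),\qquad h=a_1d_1,\qquad U=a_1d_1e_2e_3,\qquad\kappa=\frac{e_2e_3}h,$$
and note that $h^{-2}=\kappa/U$. Let $\cA(\bu)$ be the set of elements of $\cA$ of the fixed type with a given value of $\bu$, and let $M(\bu)$ be the number of reduced elements of $\cA(\bu)$.

The equation $n_1+n_2=n_3$ now reads
\begin{equation}\label{lin}
e_3m_3-e_2m_2=h.
\end{equation}
A common factor of $e_2$ and $e_3$ divides $\bn$, so $M(\bu)=0$ unless $(e_2;e_3)=1$. When $(e_2;e_3)=1$, the integer solutions of \eqref{lin} are
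\begin{equation}\label{ell}
m_2=m_2^0+e_3\ell,\qquad m_3=m_3^0+e_2\ell\qquad(\ell\in\ZZ),
\end{equation}
where $(m_2^0,m_3^0)$ is any one solution. Put $t=n_2/h$. Then $\bn=h\cdot(1,t,t+1)$, and $t$ increases by $\kappa$ when $\ell$ increases by $1$. Since $e_i^2\le n_i$, every element of $\cA(\bu)$ satisfies
\begin{equation}\label{tlow}
t\ge1,\qquad 2t\ge t+1\ge\max(e_2^2/h,\,e_3^2/h)\ge\kappa.
\end{equation}

Let $(\tilde\ba,\tilde\bd)$ arise from $(\ba,\bd)$ on replacing $m_2,m_3$ by $h/e_2,\,h/e_3$. This vector depends only on $\bu$, and $\tilde a_i\tilde d_i=h$ for $1\le i\le 3$. We define
\begin{equation}\label{Z}
Z_i=\bigg(\frac B{\tilde a_i^2\tilde d_j\tilde d_k}\bigg)^{1/3},\qquad\text{so that}\qquad Z_1Z_2Z_3=\frac B{h^2}=\frac{\kappa B}U.
\end{equation}
When $t\ge1$ we have $m_2\ge h/e_2$ and $m_3\ge h/e_3$, and then \eqref{box} implies that
\begin{equation}\label{zZ}
z_i\le Z_i\qquad(1\le i\le3).
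\end{equation}
The ranges for $\ell$ and $\bz$ are long when the quantity
\begin{equation}\label{rho}
\varrho(\bu)=\max\big(e_2^2/h,\ e_3^2/h,\ Z_1^{-3},\ Z_2^{-3},\ Z_3^{-3}\big)
\end{equation}
is small. Its definition makes sense for real $\bu$, and we put
$$\cU=\{\bu\in[1,\infty)^4:\varrho(\bu)\le1\}.$$
This set is defined by monomial inequalities, so it is simple. On $\cU$ we have $h/e_i\ge e_i\ge1$ for $i=2,3$. Hence all $\tilde a_i,\tilde d_i$ are at least $1$, and since $Z_1,Z_2,Z_3\ge1$, they are at most $B$. Thus $\cU\subset[1,B]^4$.

\subsection{Upper bounds}

\begin{lem}\label{upper}
Let $\bu\in\NN^4$ with $(e_2;e_3)=1$.

{\rm(a)} For $t_0\ge1$, the number of elements of $\cA(\bu)$ with $t\ge t_0$ is $O(t_0^{-1/3}B/U)$.

{\rm(b)} Let $q_0,q_1,q_2,q_3\in\NN$. The number of elements of $\cA(\bu)$ with $\ell$ in a given residue class modulo $q_0$ and with $q_i\mid z_i$ for $1\le i\le3$ is
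$$\ll\Big(\frac1{q_0}+\kappa\Big)\frac B{q_1q_2q_3U}.$$
\end{lem}

\begin{proof}
For a given $\ell$, the number of $\bz\in\NN^3$ that satisfy \eqref{box} and $q_i\mid z_i$ is at most
$$\frac B{q_1q_2q_3(n_1n_2n_3)^{2/3}}\le\frac{\kappa B}{q_1q_2q_3U}\,t^{-4/3}.$$
We sum this over the $t\ge t_0$ in a progression with difference $\kappa q_0$. Estimating the first term trivially and the others by an integral, we obtain at most
$$\Big(\frac\kappa{t_0}+\frac3{q_0}\Big)\frac{t_0^{-1/3}B}{q_1q_2q_3U}.$$
For (b), take $t_0=1$. For (a), take $q_0=\dots=q_3=1$, and observe that by \eqref{tlow} we may first replace $t_0$ by $\max(t_0,\kappa/2)$.
\end{proof}

In particular, for every $\bu\in\NN^4$ we have
\begin{equation}\label{triv}
M(\bu)\ll B/U.
\end{equation}

\section{An asymptotic formula}

We fix the parameters
$$w=L^{1/2},\qquad W=\prod_{p\le w}p\le4^w,\qquad T=4^{15w}.$$
Let $W^4\omega(\bu)$ be the number of elements of $\Omega_W$ whose coordinates $(a_1,d_1,e_2,e_3)$ are congruent to $\bu$ modulo $W$. If a prime $p\le w$ divides both $e_2$ and $e_3$, then $\omega(\bu)=0$. Otherwise \eqref{lin} has exactly $W$ solutions $(m_2,m_3)$ modulo $W$. In either case $0\le\omega(\bu)\le1$. The function $\omega$ has period $W$ in each variable. Since the factors in \eqref{C} are $1+O(p^{-2})$, Lemma \ref{euler} shows that its mean value is
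\begin{equation}\label{mean}
\bar\omega=W^{-8}\,\#\Omega_W=C+O(1/w).
\end{equation}
The effect of the primes exceeding $w$ will be measured by
$$\theta(\bu)=\sum_{p>w}\frac{(U;p^2)}{p^2}.$$

\begin{prop}\label{asymp}
Let $\bu\in\NN^4$ with $\varrho(\bu)\le1/T$. Then
$$M(\bu)=\frac BU\Big(J\omega(\bu)+O\Big(\frac1w+\theta(\bu)\Big)\Big).$$
\end{prop}

\begin{proof}
If $(e_2;e_3)$ has a prime factor $p\le w$, then $M(\bu)=\omega(\bu)=0$. If $p^2\mid U$ for some $p>w$, then $\theta(\bu)\ge1$, and the claim follows from \eqref{triv}. We may therefore suppose that
\begin{equation}\label{generic}
(e_2;e_3)=1,\qquad p^2\nmid U\ \text{ for all }p>w.
\end{equation}
The hypothesis on $\varrho(\bu)$ gives $\kappa\le1/T$, $Z_i\ge T^{1/3}$ and $U\le B^4$. Let $M^*(\bu)$ be the number of elements of $\cA(\bu)$ whose residue class modulo $W$ lies in $\Omega_W$. We first compare $M(\bu)$ with $M^*(\bu)$, and then evaluate the latter.

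\smallskip
\emph{The large primes.} Consider an element counted by $M^*(\bu)$ but not by $M(\bu)$. Some prime $p>w$ divides one of the vectors $\bn,\bx,\by$. No variable in \eqref{sub} occurs in all three coordinates of any of these vectors. Hence $p$ divides at least two of the nine coordinates of $(\ba,\bd,\bz)$, and in particular $p\le B$.

The condition $p\mid m_2$ confines $\ell$ to at most one class modulo $p$. This is clear from \eqref{ell} if $p\nmid e_3$. If $p\mid e_3$, the condition cannot hold at all, since \eqref{lin} would give $p\mid h$, contrary to \eqref{generic}. The same applies to the condition $p\mid m_3$.

Suppose that $p\nmid U$. By \eqref{lin}, $p$ does not divide both $m_2$ and $m_3$. It therefore divides two of the $z_i$, or else one of the $z_i$ and one of $m_2,m_3$. By Lemma \ref{upper}(b), this happens for $O(p^{-1}(p^{-1}+\kappa)B/U)$ elements of $\cA(\bu)$.

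Suppose that $p\mid U$. By \eqref{generic}, $p$ divides only one coordinate of $\bu$, so it also divides one of $m_2,m_3,z_1,z_2,z_3$. By Lemma \ref{upper}(b), this happens for $O((p^{-1}+\kappa)B/U)$ elements.

Since $U$ has $O(L)$ prime factors and $\kappa L\le L/T\ll1/w$, we conclude that
\begin{equation}\label{large}
0\le M^*(\bu)-M(\bu)\ll\frac BU\sum_{w<p\le B}\frac{(U;p)}p\Big(\frac1p+\kappa\Big)\ll\frac BU\Big(\theta(\bu)+\frac1w\Big).
\end{equation}

\smallskip
\emph{The small primes.} Every solution of \eqref{lin} with $t\ge1$ has $m_i\ge h/e_i>e_i$ for $i=2,3$, and so is automatically of the fixed type. Thus $\cA(\bu)$ is parametrized by the pairs $(\ell,\bz)\in\ZZ\times\NN^3$ with $t\ge1$ and
$$\bz\in\cR_\ell=\{\bz\in(0,\infty)^3:|\bx|^2|\by|\le B\}.$$
As $\ell$ runs through the classes modulo $W$, the pair \eqref{ell} runs once through the $W$ solutions of \eqref{lin} modulo $W$. Hence $M^*(\bu)$ counts those of the above pairs $(\ell,\bz)$ that lie in certain residue classes modulo $W$, and there are $W^4\omega(\bu)$ such classes. By Lemma \ref{upper}(a), the pairs with $t>w^3$ contribute $O(B/(wU))$ in total.

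The set $\cR_\ell$ is simple, and its points satisfy \eqref{zZ}. To find its volume, put $D=d_1d_2d_3$ and substitute $d_jd_kz_i=(BD^2/h^2)^{1/3}\eta_i$. Then $\mathrm d\bz=Bh^{-2}\dd\boldsymbol\eta$. Since $x_i=n_iy_i/D$, the height condition becomes the inequality in the definition of $v(t)$. Therefore
$$\vol\cR_\ell=\frac B{h^2}\,v(t)=\frac{\kappa B}U\,v(t).$$
By Lemma \ref{sums}(a) and \eqref{Z}, the number of $\bz\in\cR_\ell\cap\NN^3$ in a given class modulo $W$ is
$$\frac{\kappa B}U\Big(\frac{v(t)}{W^3}+O(T^{-1/3})\Big).$$

When $\ell$ runs through a class modulo $W$, the number $t$ runs through a progression with difference $\kappa W$. This progression has $O(w^3/\kappa)$ terms in $[1,w^3]$. Since $v$ is decreasing and $0\le v(t)\le t^{-4/3}$, the sum of $v(t)$ over these terms is
$$\frac1{\kappa W}\int_1^{w^3}v(t)\dd t+O(1)=\frac{J+O(1/w)}{\kappa W}+O(1).$$
As $\kappa\le1/T$, each class for $(\ell,\bz)$ therefore contains
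$$\frac BU\Big(\frac{J+O(1/w)}{W^4}+O(w^3T^{-1/3})\Big)$$
pairs with $1\le t\le w^3$ and $\bz\in\cR_\ell$. We sum over the $W^4\omega(\bu)\le W^4$ classes, and note that $W^4w^3T^{-1/3}\le w^34^{-w}\ll1/w$. This gives
$$M^*(\bu)=\frac BU\big(J\omega(\bu)+O(1/w)\big),$$
and the proposition follows from \eqref{large}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The error terms}
It remains to sum $M(\bu)$. All sums over $\bu$ in this section are restricted to $\NN^4\cap[1,B]^4$, so that $\sum_{\bu}1/U\ll L^4$. We distinguish three ranges.

First suppose that $\varrho(\bu)>T$. If some $Z_i$ is less than $1$, then $M(\bu)=0$ by \eqref{zZ}. Otherwise $e_2^2/h$ or $e_3^2/h$ exceeds $T$, and \eqref{tlow} shows that $t>T/2$ throughout $\cA(\bu)$. By Lemma \ref{upper}(a), this range contributes $O(BL^4T^{-1/3})=O(B)$.

Next suppose that $1/T<\varrho(\bu)\le T$. Then one of the five quantities in \eqref{rho} lies in $(1/T,T]$. Each of them is a constant multiple of a monomial in $\bu$ with integer exponents. These exponents are not all zero: this is obvious for $e_i^2/h$, and $Z_i^{-3}$ is homogeneous of degree $4$. Hence, once three suitable coordinates of $\bu$ are fixed, the fourth is confined to an interval of the form $[Y,T^2Y]$. It follows that
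\begin{equation}\label{layer}
\sum_{1/T<\varrho(\bu)\le T}\frac1U\ll L^3\log T\ll wL^3.
\end{equation}
By \eqref{triv}, this range contributes $O(BwL^3)$.

In the range $\varrho(\bu)\le1/T$ we apply Proposition \ref{asymp}. The inequalities
$$(mn;p^2)\le(m;p^2)(n;p^2),\qquad\sum_{n\le B}\frac{(n;p^2)}n\le\sum_{q\mid p^2}\ \sum_{\substack{n\le B\\ q\mid n}}\frac qn\ll L$$
show that
$$\sum_{\bu}\frac{\theta(\bu)}U\le\sum_{p>w}\frac1{p^2}\bigg(\sum_{n\le B}\frac{(n;p^2)}n\bigg)^4\ll\frac{L^4}w.$$
The error terms in the proposition therefore add up to $O(BL^4/w)$. By \eqref{layer}, the sum of the main terms may be extended to all $\bu$ with $\varrho(\bu)\le1$ at a cost $O(BwL^3)$. Since $w=L^{1/2}$, we have shown that
\begin{equation}\label{almost}
\sum_{\bu}M(\bu)=JB\sum_{\bu\in\cU}\frac{\omega(\bu)}U+O(BL^{7/2}).
\end{equation}

\subsection{The main term}
We evaluate the sum on the right of \eqref{almost} by Lemma \ref{sums}(b) with $q=W$. By \eqref{mean} and the bound $\log2W\ll w$, we obtain
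\begin{equation}\label{onetype}
\sum_{\bu}M(\bu)=JCB\int_{\cU}\frac{\mathrm d\bu}U+O(BL^{7/2}).
\end{equation}

In the integral we substitute $h=B^{\xi_0}$ and $\tilde d_i=B^{\xi_i}$ for $1\le i\le3$, so that $\tilde a_i=B^{\xi_0-\xi_i}$. Thus $a_1=B^{\xi_0-\xi_1}$ and $d_1=B^{\xi_1}$, while $e_i$ is $B^{\xi_i}$ or $B^{\xi_0-\xi_i}$ according as it stands for $d_i$ or $a_i$. In all cases $\mathrm d\bu/U=L^4\dd\boldsymbol\xi$.

The conditions $a_1,d_1\ge1$ become $0\le\xi_1\le\xi_0$, and the conditions $Z_i\ge1$ become the second set of inequalities in \eqref{P}. For $i=2,3$, the condition $1\le e_i\le\sqrt h$ becomes
$$0\le\xi_i\le\tfrac12\xi_0\ \text{ if }e_i=d_i,\qquad\tfrac12\xi_0\le\xi_i\le\xi_0\ \text{ if }e_i=a_i.$$
Hence the regions belonging to the four types fit together to form $\cP$, overlapping only in sets of measure zero. On summing \eqref{onetype} over the types and using Lemma \ref{poly}, we find that
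$$M=\frac J{192}\,CBL^4+O(BL^{7/2}).$$
Lemmas \ref{param} and \ref{arch} now give
$$N(B)=\frac J8\,CBL^4+O(BL^{7/2})=\frac{\pi^2-3+24\log2}{144}\,CBL^4+O(BL^{7/2}),$$
which is Theorem \ref{main}. \qed

\end{document}
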